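\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial\Gamma}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The Classification of Stable Anosov Magnetic Energy Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\geq3$, and let $\sigma$ be a closed $2$-form on $M$. We prove that an Anosov energy level of the magnetic flow of $(g,\sigma)$ is stable if and only if it is of contact type or is isomorphic, as a Hamiltonian structure, to a level of the K\"ahler magnetic flow of a closed complex hyperbolic manifold. Nothing is assumed about curvature, pinching, the parity of $n$ or the regularity of the weak bundles. As a corollary, if $g$ is negatively curved and $\sigma$ is not exact, then no sufficiently high level is stable, unless $g$ is complex hyperbolic and $\sigma$ is a multiple of the K\"ahler form.
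\end{abstract}

\maketitle

\section{Introduction}

A closed $2$-form $\omega$ with one-dimensional kernel on a closed manifold $\Sigma^{2n-1}$ is called a \emph{Hamiltonian structure}. A $1$-form $\lambda$ \emph{stabilizes} it if $\lambda\wedge\omega^{n-1}$ has no zeros and $\ker\omega\subseteq\ker d\lambda$. The structure is \emph{stable} if such a form exists, and of \emph{contact type} if one exists with $d\lambda=\omega$. It is \emph{Anosov} if $\ker\omega$ is spanned by the generator $F$ of an Anosov flow. In that case $T\Sigma=\R F\oplus E^s\oplus E^u$, and the \emph{weak bundles} $\R F\oplus E^s$ and $\R F\oplus E^u$ are in general only H\"older continuous. An \emph{isomorphism} of Hamiltonian structures is a diffeomorphism carrying one form to the other. All data are $C^\infty$.

Our structures come from magnetic flows. Let $(M^n,g)$ be a closed connected Riemannian manifold, $\pi:TM\to M$ the projection, $\alpha$ the Liouville form on $TM$, and $\sigma$ a closed $2$-form on $M$. For $k>0$ the form
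\[
\omega:=-d\alpha+\pi^*\sigma
\]
restricts to a Hamiltonian structure on $\Sigma_k:=\{|v|^2=2k\}$. For $n\geq3$ the map $\pi^*:H^2(M,\R)\to H^2(\Sigma_k,\R)$ is injective, so $\Sigma_k$ can have contact type only when $\sigma$ is exact.

There is a well known family of stable Anosov levels which do not have contact type. Take a closed complex hyperbolic manifold of complex dimension $m\geq2$, with holomorphic curvature $-1$ and K\"ahler form $\Omega$, and let $\sigma=b\Omega$ with $0<b^2<2k$. We call these the \emph{K\"ahler levels}. Our main result says that there are no others.

\medskip
\noindent\textbf{Theorem A.} \emph{Let $n\geq3$ and suppose $(\Sigma_k,\omega)$ is Anosov. Then it is stable if and only if one of the following holds:}
\begin{itemize}
\item \emph{it is of contact type;}
\item \emph{it is isomorphic to a K\"ahler level.}
\end{itemize}
\emph{In both cases every stabilizing form $\lambda$ is a contact form, and $d\lambda$ is unique up to a constant factor.}
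\medskip

Thus stability and contact type are equivalent for Anosov levels whenever $n$ is odd, or $\sigma$ is exact, or $\pi_1(M)$ is not a complex hyperbolic lattice.

Merry and Paternain \cite{MP} proved this equivalence when $M$ carries a metric of negative curvature, provided the weak bundles are $C^1$ (for odd $n$) or the flow is $1/2$-pinched (for even $n$). They conjectured that the K\"ahler levels are the only exceptions with $C^1$ weak bundles. Theorem A proves this up to isomorphism, and shows that neither the $C^1$ hypothesis nor the background metric is needed. At high energy we can also identify $g$ and $\sigma$ themselves.

\medskip
\noindent\textbf{Corollary B.} \emph{Let $n\geq3$, let $g$ be negatively curved and let $\sigma$ be non-exact. Then $\Sigma_k$ is stable for an unbounded set of $k$ if and only if $(M,g)$ is, up to scale, a complex hyperbolic manifold and $\sigma$ is a constant multiple of its K\"ahler form.}
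\medskip

For strictly $1/4$-pinched $g$, the absence of stable levels at high energy is due to Cieliebak, Frauenfelder and Paternain \cite{CFP} when $n$ is even, and to \cite{MP} in general. We do not prove that a \emph{single} level isomorphic to a K\"ahler level forces $g$ to be complex hyperbolic. That is a question of marked action rigidity; compare \cite{BMR}.

As in Kanai \cite{K}, Hamenst\"adt \cite{H1} and \cite{MP}, we study the endomorphism $L$ defined by $d\lambda=\omega(L\cdot,\cdot)$. The same operator appears in \cite{FH} and \cite{GRH}, where the main task is to remove its nilpotent part. The arguments of \cite{K,H1,MP} use the Kanai connection, which requires $C^1$ bundles. Without it the Jordan type of $L$ might jump, and the foliations defined by $L$ might be singular. In Section \ref{sec:jordan} we lift one of these foliations to a regular foliation of a jet bundle, and deduce that the real eigenvalues of $L$ are semisimple. In Section \ref{sec:circles} a maximum principle shows that if $L$ is not scalar, then any two points at infinity lie on a distinguished circle. These circles give monotone curves of Lagrangians, as in the theory of maximal representations \cite{BILW}. In Section \ref{sec:proof} we use this monotonicity to prove that $E^s$ and $E^u$ are smooth, and then apply the theorem of Benoist, Foulon and Labourie \cite{BFL}.

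\section{Preliminaries on the orbit space, cross ratios and foliations}

From now on $n\geq3$, and $\Sigma=\Sigma_k$ is Anosov with stabilizing form $\lambda$. Let $F$ span $\ker\omega$ with $\lambda(F)=1$, and let $\phi_t$ be its flow. The flow preserves $\lambda$ and $\omega$. Hence $\ker\lambda=E^s\oplus E^u$, and both $\omega$ and $d\lambda$ vanish on the weak leaves. The flow also preserves a volume, so it is transitive and its closed orbits are dense. Recall that local stable and unstable leaves vary continuously in the $C^\infty$ topology.

\subsection*{The orbit space}

Put $\Gamma=\pi_1(M)$, and let $\wt\Sigma\subset T\wt M$ be the lift of $\Sigma$; it is simply connected. The weak bundles of an Anosov magnetic level are transverse to the fibres of $\pi$ (\cite{PP,P}; see also \cite[Section 4]{MP}). As the fibres are compact, $\pi$ maps each weak leaf in $\wt\Sigma$ diffeomorphically onto $\wt M$, with a uniform bi-Lipschitz constant. In particular $\wt M$ is contractible, $\Gamma$ is torsion free, and each of the two spaces of weak leaves is an $(n-1)$-sphere. The next statement is classical for geodesic flows.

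\begin{prop}\label{prop:orbit}
The group $\Gamma$ is Gromov hyperbolic, $\bd$ is an $(n-1)$-sphere, and orbits project to uniform quasi-geodesics in $\wt M$. Assigning to an orbit its forward endpoint $x$ and backward endpoint $y$ identifies the manifold $P:=\wt\Sigma/\phi$ homeomorphically with $\{(x,y)\in\bd\times\bd:x\neq y\}$. The weak stable and unstable leaves correspond to
\[
W^s(x)=\{x\}\times(\bd\setminus\{x\}),\qquad W^u(y)=(\bd\setminus\{y\})\times\{y\}.
\]
\end{prop}

\begin{proof}
On a weak leaf $\lambda=dT$, where $T$ is uniformly Lipschitz and $T\circ\phi_t=T+t$. So orbits are uniform quasi-geodesics, and the flow on $\wt\Sigma$ is free and proper. A loop of length $\ell$ in a weak stable leaf sweeps out area at most $C\ell$ under the forward flow, while the area of any disc filling it tends to zero. Thus $\wt M$ has a linear isoperimetric inequality, and $\Gamma$ is hyperbolic \cite{G}. By the Morse lemma the endpoint map is continuous and proper.

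Let $W$ be a weak unstable leaf; its orbits have a common backward endpoint $y$. Suppose two of them have the same forward endpoint. Then at arbitrarily large times they are joined in $W$ by paths of bounded length. Sliding these paths into a level set of $T$ and flowing backwards shows that the two orbits coincide. Next, if $q_i\in\wt M$ tend to $x\neq y$, the forward endpoints of the orbits of $W$ over $q_i$ tend to $x$. By properness, $\R^{n-1}\cong W/\phi\to\bd\setminus\{y\}$ is a homeomorphism.

So $\bd$ is a sphere, and the forward endpoint map from the sphere of weak stable leaves to $\bd$ is a local homeomorphism. As $n\geq3$ it is a homeomorphism. The same holds for weak unstable leaves, and the proposition follows.
\end{proof}

The following fact is contained in \cite{BP}; we include a short proof.

\begin{lem}\label{lem:tau}
On $\wt\Sigma$ the form $\omega$ has a bounded primitive $\tau$ with $\inf|\tau(F)|>0$.
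\end{lem}

\begin{proof}
The weak stable and weak unstable leaves belonging to one point of $\bd$ are the graphs of vector fields $V_\pm$ on $\wt M$ of norm $\sqrt{2k}$. They are disjoint, so $\inf|V_+-V_-|>0$ by the local product structure. Since $\omega$ vanishes on both, the $1$-form $\theta$ dual to $\frac12(V_++V_-)$ is a primitive of the lift of $\sigma$, and $\sup|\theta|<\sqrt{2k}$. Take $\tau=\pi^*\theta-\alpha$.
\end{proof}

Replacing $\lambda$ by $-\lambda$ if necessary, we assume $\tau(F)>0$.

The forms $\omega,d\lambda$ and the splitting $E^s\oplus E^u$ descend to $P$. Objects on $P$ invariant under $\Gamma$ correspond to transverse objects on $\Sigma$ invariant under the flow, and we simply call them \emph{invariant}. Continuous invariant functions are constant, and non-empty open invariant sets are dense. Following an orbit and using the compactness of $\Sigma$ gives the following principle.
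\begin{itemize}
\item[(Z)] For each $x$ there are $\gamma_i\in\Gamma$ which converge, uniformly on compact subsets of $W^s(x)$, to a constant $p_\infty\in P$. If the corresponding forward orbits are dense in $\Sigma$, then $p_\infty$ can be prescribed. The same holds for $W^u(y)$ and backward orbits.
\end{itemize}

\subsection*{Cross ratios}

We use the symplectic description of cross ratios; see \cite{H2,L}. Let $\eta=d\beta$, where $\beta$ is a constant linear combination of $\lambda$ and $\tau$. Suppose $\{x,x'\}\cap\{y,y'\}=\emptyset$. Choose $v_1,\dots,v_4\in\wt\Sigma$ over $(x,y)$, $(x',y)$, $(x',y')$, $(x,y')$, join them cyclically by paths in weak leaves, and put
\[
[x,x';y,y']_\eta:=\oint\beta .
\]
Since $\wt\Sigma$ and the weak leaves are simply connected, this depends neither on the choices nor on the primitive of $\eta$. It is continuous, $\Gamma$-invariant, and additive in each pair of variables.

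Say that a sequence $(x_i,x_i';y_i,y_i')$ \emph{degenerates} if it converges to $(w,x';y,w)$ with $w,x',y$ distinct.

\begin{lem}\label{lem:blow}
Along a degenerating sequence the cross ratios of $\omega$ and of $d\lambda$ tend to $-\infty$.
\end{lem}

\begin{proof}
We may keep $v_1,v_2,v_3$, and the paths from $v_1$ to $v_2$ to $v_3$, bounded. By thinness of triangles we may take $v_4$ within bounded distance of both $\phi_tv_1$ and $\phi_{-t'}v_3$, where $t,t'\to\infty$. The loop then consists of pieces of bounded length and two orbit segments of durations $t,t'$, both traversed backwards. Both $\tau$ and $\lambda$ are bounded and uniformly positive on $F$.
\end{proof}

\subsection*{Split foliations}

Let $O\subseteq P$ be non-empty, open and invariant. A \emph{split foliation} of $O$ is a smooth invariant involutive subbundle $D\subseteq TO$ such that $D=D^s\oplus D^u$, where $D^s=D\cap E^s$ and $D^u=D\cap E^u$. A map into $O$ is \emph{leafwise} if it is continuous for the leaf topology.

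A \emph{rectangle} is a map $R(a,b)=(x(a),y(b))$, where $x,y:[0,1]\to\bd$ are paths with disjoint images. It is a \emph{$D$-rectangle} if the two sides $R(\cdot,0)$ and $R(0,\cdot)$ are leafwise paths in $O$. We call $D$ \emph{complete} if every $D$-rectangle lies in $O$. This is automatic when $O=P$.

\begin{lem}\label{lem:rect}
Let $D$ be a split foliation on which $\eta$ vanishes.
\begin{enumerate}
\item A $D$-rectangle contained in $O$ is leafwise, and the $\eta$-cross ratio of its corners is zero.
\item If $D$ is complete and $D^s,D^u\neq0$, then the $\eta$-cross ratio vanishes along some degenerating sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Inside a plaque of $D$, the leaves of $D^s$ and $D^u$ are transverse and have complementary dimensions. So if two nearby points $(x',y)$ and $(x,y')$ lie in a plaque, so does $(x',y')$. Subdividing the square gives (1), since a primitive of $\eta$ is exact on plaques.

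For (2), take $(x,y)\in O$ over a closed orbit, so that $x$ and $y$ are the attracting and repelling points of some $\gamma\in\Gamma$. Regard the $D^s$-leaf of $(x,y)$ as a subset $B\subset\bd$. It is $\gamma$-invariant, so it accumulates at $x$. Let $I\subset\bd$ be a non-trivial compact arc from $x$ in the $D^u$-leaf of $(x,y)$. Then there are leafwise paths in $B\setminus I$ from $y$ to points $y_i$ which converge to some $w\in I$. Indeed, if $B$ misses $I$ take $w=x$, and otherwise stop a path just before it first meets $I$. For $w'\in I\setminus\{w\}$, part (1) gives $[w,w';y,y_i]_\eta=0$.
\end{proof}

\begin{lem}\label{lem:plaque}
Let a smooth flow $\psi_t$ on a Riemannian manifold preserve a compact set $S$ and a smooth foliation $\mathcal F$, with leafwise distance $d_{\mathcal F}$. There is $C$ such that the following holds for all small $\delta$. If $\psi_tp$ and $\psi_tq$ stay within $\delta$ of $S$ and of each other for all $t\geq0$, and $d_{\mathcal F}(\psi_tp,\psi_tq)\to0$, then $d_{\mathcal F}(p,q)\leq Cd(p,q)$.
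\end{lem}

\begin{proof}
There are $\delta_0,C$ such that near $S$ the inequality $d_{\mathcal F}\leq\delta_0$ implies $d_{\mathcal F}\leq Cd$. For small $\delta$, the map $\psi_{-1}$ takes paths near $S$ of length at most $2C\delta$ to paths of length at most $\delta_0$. So the conclusion at time $j+1$ implies the conclusion at time $j$, and it holds for large $j$.
\end{proof}

Let $K$ be a split foliation of all of $P$. We write $A(x,y)\subseteq\bd\setminus\{y\}$ and $B(x,y)\subseteq\bd\setminus\{x\}$ for the leaves of $K^u$ and $K^s$ through $(x,y)$. By Lemma \ref{lem:plaque}, nearby points of one such leaf lie in a common plaque. Hence these leaves are closed embedded submanifolds of $W^u(y)$ and $W^s(x)$. If they have positive dimension they are non-compact, since (Z) would move a compact leaf into a plaque.

\section{Excluding Jordan Blocks}\label{sec:jordan}

Define the smooth invariant endomorphism $L$ of $TP$ by $d\lambda=\omega(L\cdot,\cdot)$. It is self-adjoint for $\omega$. It preserves the Lagrangian bundles $E^s$ and $E^u$, since $d\lambda$ vanishes on them, and its two restrictions are transposes of each other. Its characteristic polynomial is invariant, hence constant, so its generalized eigenspaces are smooth bundles.

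\begin{thm}\label{thm:jordan}
At every point of $P$, each real eigenvalue of $L$ is semisimple. In particular $d\lambda-\rho\omega$ has constant rank for every $\rho\in\R$.
\end{thm}

Suppose that this fails for $\rho$. Let $N=L-\rho$, and let $E_0$ be the generalized kernel of $N$. Let $r\geq1$ be the largest integer such that $N^r|E_0$ is not identically zero. Let $O$ be the open dense invariant set on which all the powers of $N$ have their maximal rank. Over $O$ the bundle $E_0$ has smooth local frames in which $N|E_0$ is constant. On $O$ put
\[
D_j:=\ker N\cap\operatorname{im}N^j=N^j(\ker N^{j+1})\quad(0\leq j\leq r),\qquad D:=D_r .
\]
Then $D\subseteq D_j$ and $D^s,D^u\neq0$. Moreover $\omega$ vanishes on $D$, because $\ker N$ is orthogonal to $\operatorname{im}N$. We shall show that $D$ is a complete split foliation. This contradicts Lemmas \ref{lem:blow} and \ref{lem:rect}(2), and so proves the theorem.

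\subsection*{Lifting to jets}

Let $\wh P$ be the manifold of $r$-jets at $\eps=0$ of curves $c(\eps)$ in $P$, and write $\wh p$ for the constant jet at $p$. In a chart, a jet is a polynomial $c=\sum_{i=0}^r c_i\eps^i$, and so is a tangent vector $w=\sum_{i=0}^r w_i\eps^i$ at $c$. We use the classical lifts of forms to $\wh P$ \cite{Mo}. For $0\leq j\leq r$, let $\Omega_j(w,w')$ be the coefficient of $\eps^j$ in
\[
\omega_{c(\eps)}\bigl((N_{c(\eps)}-\eps)w(\eps),w'(\eps)\bigr).
\]
The $2$-form $\Omega_j$ is closed, because $d\lambda-(\rho+\eps)\omega$ is closed for each $\eps$. Its kernel is
\[
\ker\Omega_j=\{w:(N_{c(\eps)}-\eps)w(\eps)\equiv0\bmod\eps^{j+1}\}.
\]
On the invariant complement of $E_0$ the operator $N-\eps$ is invertible. If $c$ is constant or based in $O$, choose a frame along $c$ adapted to this splitting in which $N|E_0$ is constant. In such a frame the kernel is given by
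\begin{equation}\label{eq:ker}
w_j\in\ker N^{j+1},\qquad w_i=N^{j-i}w_j\quad(i\leq j).
\end{equation}
So over $O$ the kernel of $\Omega_j$ is an involutive bundle which projects onto $D_j$. It follows that each $D_j$ is a split foliation of $O$.

\begin{lem}\label{lem:jets}
The kernel $\mathcal K:=\ker\Omega_r$ is a smooth foliation of the whole of $\wh P$. If the leaf through a constant jet $\wh z$ contains a jet based in $O$, then $z\in O$.
\end{lem}

\begin{proof}
On $E_0$ we have everywhere
\begin{equation}\label{eq:geom}
(N-\eps)\sum_{i=0}^r\eps^iN^{r-i}=-\eps^{r+1},\qquad\det(N-\eps)=\pm\eps^{\dim E_0}.
\end{equation}
Along any curve, therefore, the elementary divisors of $N-\eps$ over $\R[[\eps]]$ are powers $\eps^{e_i}$ with $e_i\leq r+1$ and $\sum e_i=\dim E_0$. So $\mathcal K$ has constant dimension $\dim E_0$, and it is involutive because $\Omega_r$ is closed.

Each closed form $\Omega_j$ has $\mathcal K$ in its kernel, so its rank is constant along the leaves of $\mathcal K$. By \eqref{eq:ker}, the hypothesis on $z$ implies that $\dim\ker N_z^{j+1}$ has its generic value for all $j\leq r$.
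\end{proof}

Assume that $D$ is not complete. Take a $D$-rectangle $R$ which leaves $O$, and a point $(a,b)$ with $R(a,b)\notin O$ and $a+b$ minimal. After shrinking and reparametrizing we may suppose that $z:=R(1,1)\notin O$, while $R$ maps
\[
\square:=[0,1]^2\setminus\{(1,1)\}
\]
into $O$. By Lemma \ref{lem:rect}, $R|\square$ is leafwise. Our aim is to apply Lemma \ref{lem:jets} to $z$.

\subsection*{Transversality at the corner}

The Bott connection of $D_j$ is flat, so it trivializes the pull-back of $TP/D_j$ to $\square$. The image of $E^s$ in $TP/D_j$ is parallel along $D^s$, since it is the tangent space to the image of a local stable leaf in the local leaf space of $D_j$. In the trivialization it is thus a subspace $\xi_j^s(a)$ depending only on $a$. Likewise the image of $E^u$ is a subspace $\xi_j^u(b)$. Both are continuous on $[0,1]$, as one sees on the two initial sides, and they are complementary for $(a,b)\in\square$.

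\begin{lem}\label{lem:trans}
For every $j$, the subspaces $\xi^s_j(1)$ and $\xi^u_j(1)$ are complementary.
\end{lem}

\begin{proof}
The map $N^j$ identifies $\ker N^{j+1}/\ker N^j$ with $D_j$. Writing $E_0^u=E_0\cap E^u$, we obtain over $O$ a continuous invariant isomorphism
\[
\bigotimes_{j=0}^r|\det(E^u/D_j^u)|\;\cong\;\mathcal L:=|\det E^u|^{\otimes(r+1)}\otimes|\det E_0^u|^{-1}.
\]
The right side is a H\"older line bundle on all of $\Sigma$. It therefore has a continuous invariant transport along stable leaves: for $v,v'$ on one strong stable leaf, this is the positive map $h:\mathcal L_v\to\mathcal L_{v'}$ with $|\phi_th(e)|/|\phi_te|\to1$ as $t\to\infty$. There is a similar transport along unstable leaves.

The left side also has transports along $D^u$ and $D^s$. Along $D^u$ we use that $E^u/D_j^u$ is parallel. Along $D^s$ we identify it with the quotient of $TP/D_j$ by the parallel image of $E^s$.

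The two transports agree. Indeed, their ratio along a short path tangent to $D^s$ is continuous and $\Gamma$-invariant, and equals $1$ for constant paths. By (Z), with $p_\infty\in O$, it equals $1$ when the initial point has a dense forward orbit. By continuity it always equals $1$. The argument for $D^u$ is the same.

Fix inner products on the trivialized bundles. Let $\Delta_j(a,b)\in[0,1]$ be the absolute value of the determinant formed by orthonormal bases of $\xi_j^s(a)$ and $\xi_j^u(b)$. For $(a,b)\in\square$, the transport around the boundary of $[0,a]\times[0,b]$ is multiplication by
\[
\prod_{j=0}^r\frac{\Delta_j(a,0)\,\Delta_j(0,b)}{\Delta_j(a,b)\,\Delta_j(0,0)} .
\]
Computed in $\mathcal L$, this has a finite limit as $(a,b)\to(1,1)$. Since every $\Delta_j$ is at most $1$, no $\Delta_j(1,1)$ can vanish.
\end{proof}

\subsection*{A tower of affine bundles}

Let $\zeta$ be a local section of $E_0$ over $O$, and let $\Psi^\eps_t$ be the flow of the vector field $\sum_{i=0}^r\eps^iN^{r-i}\zeta$. We call the map $c(\eps)\mapsto\Psi_t^\eps(c(\eps))$ a \emph{move}. It is defined on the entire fibre $\wh P_p$ as long as $\Psi^0_t(p)$ is defined. By \eqref{eq:ker} and \eqref{eq:geom}, the generators of the moves span $\mathcal K$ over $O$. Call a move \emph{vertical} if $N^r\zeta=0$. The generators of the vertical moves span the subbundle $\mathcal V\subset\mathcal K$ of vectors tangent to the fibres.

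On a fibre $\wh P_p$, a vertical move adds to each $c_i$ a polynomial in $c_1,\dots,c_{i-1}$ of weighted degree less than $i$, where $c_l$ has weight $l$. So the vertical moves generate a connected Lie subgroup $U_p$ of a unipotent group, whose orbits are the leaves of $\mathcal V$. Such a subgroup is algebraic, and its stabilizers are connected. Hence the stabilizer of an $(i-1)$-jet acts on $c_i$ by a linear space of translations. By \eqref{eq:ker} this space is $D_{r-i}$, and it is realized by the moves with $\zeta\in\ker N^{r-i+1}$. Consequently, if $C_i$ is a complement to $D_{r-i}$ in $T_pP$, the slice
\begin{equation}\label{eq:slice}
\{c\in\wh P_p:c_i\in C_i\text{ for }1\leq i\leq r\}
\end{equation}
meets every orbit of $U_p$ exactly once.

The quotients $Y_p:=\wh P_p/U_p$ thus form a smooth bundle $Y\to O$. Truncation of jets makes each fibre a tower
\[
Y_p=Y_p^r\to Y_p^{r-1}\to\dots\to Y_p^0=\{p\},
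\]
in which the fibres of $Y_p^i\to Y_p^{i-1}$ are affine spaces directed by $T_pP/D_{r-i}$. The foliation $\mathcal K/\mathcal V$ is a flat connection on $Y$ along $D$. Its parallel transport is given by moves. It therefore preserves the towers, and acts on $TP/D_j$ by $d\Psi^0_t$, that is, by the Bott connection.

Call a jet \emph{stable} if it is the jet of a curve in some $W^s(x)$. Call a move stable for this leaf if $\zeta$ is tangent to the leaf at its points; such a move preserves the jets of curves in the leaf. Choose a chart at $p$ in which the local stable leaf is linear, and choose $C_i=C_i^s\oplus C_i^u$ compatibly with the splitting of $T_pP$. Stable vertical moves then carry any stable jet into the slice \eqref{eq:slice}, one order at a time. This has two consequences.
\begin{itemize}
\item Two stable jets with the same class in $Y_p$ are related by stable moves.
\item The classes of stable jets form a subtower $Y_p^s$, represented by $\{c_i\in C_i^s\}$. Its fibres at level $i$ are affine subspaces directed by the image of $E^s$ in $T_pP/D_{r-i}$.
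\end{itemize}
The subtower $Y^s_p$ is continuous in $p$, and is parallel along $D^s$. Define $Y_p^u$ in the same way. Both contain the class of $\wh p$.

\begin{proof}[Proof of Theorem \ref{thm:jordan}]
Trivialize $Y$ over $\square$. We obtain subtowers $Y^s(a)$ and $Y^u(b)$ of a fixed tower, continuous in $a,b\in[0,1]$. By Lemma \ref{lem:trans} their directions are complementary at each level, even for $a=b=1$. Solving linear equations level by level, we find that they meet in exactly one point $m(a,b)$, which is continuous on the closed square. For $(a,b)\in\square$, this point is the class of the constant jet at $R(a,b)$.

Let $p=R(1,0)\in O$. Using the slice, represent $m(1,b)$ by a stable jet $c^b\in\wh P_p$, continuously in $b\in[0,1]$. For $b<1$, transport along the side $R(1,\cdot)$ takes the class of $c^b$ to that of $\wh{R(1,b)}$. Hence these two jets are joined, within a leaf of $\mathcal K$, by a piecewise smooth path of stable jets.

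Pull $\wh P$ back to $\wt\Sigma$ and divide by $\Gamma$. This gives a bundle over $\Sigma$ with a smooth flow. The flow preserves the foliation induced by $\mathcal K$ and the compact set $S$ of constant jets. Lift our stable jets to a single strong stable leaf. The flow contracts strong stable leaves with all derivatives. So a compact set of stable jets approaches $S$ while its diameter tends to zero, and the length of a path of stable jets tends to zero.

It follows that after a time independent of $b$, Lemma \ref{lem:plaque} applies to $c^b$ and $\wh{R(1,b)}$ for all $b<1$. At that time their leafwise distance is at most $C\delta$. Letting $b\to1$, we conclude that $c^1$ and $\wh z$ lie on one leaf of $\mathcal K$. By Lemma \ref{lem:jets}, $z\in O$, contrary to its choice. So $D$ is complete, which is the contradiction we wanted.
\end{proof}

\section{Constructing the Circles}\label{sec:circles}

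Let $\rho\in\R$ and $\eta=d\lambda-\rho\omega$. By Theorem \ref{thm:jordan}, $K:=\ker\eta$ is a split foliation of $P$, possibly of dimension zero, and $\omega$ is non-degenerate on $K$. For distinct $y,z\in\bd$ consider
\[
f_{y,z}(x):=[x_1,x;y,z]_\eta,\qquad x\in\bd\setminus\{y,z\}.
\]
The base point $x_1$ affects only an additive constant. By an \emph{extremum} we mean a global maximum or minimum.

We need a local expansion of $f_{y,z}$. Near $p\in P$, the form $\eta$ is the pull-back of $\sum db_i\wedge da_i$ under a submersion $\Pi$ whose fibres are the plaques of $K$. The local stable and unstable leaves map onto Lagrangian submanifolds $\Lambda^s_x$ and $\Lambda^u_y$, which vary continuously in the $C^1$ topology. Arrange that $\Pi(p)=0$, $d\Pi(E^u_p)=\{b=0\}$ and $d\Pi(E^s_p)=\{a=0\}$. If $(x,y)$ and $(x,z)$ are near $p$, then $\Lambda^u_y$ and $\Lambda^u_z$ are the graphs of $dS_y$ and $dS_z$ for some functions $S_y,S_z$. Put $S=S_z-S_y$, and let $a$ be the first coordinate of $\Pi(x,y)$. Then, with a uniform error term,
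\begin{equation}\label{eq:exp}
f_{y,z}(x)=\mathrm{const}-S(a)+O(|dS(a)|^2).
\end{equation}
To see this, compute the cross ratio with the primitive $b\,da-dS_y$. It vanishes on $\Lambda_y^u$ and equals $dS$ on $\Lambda^u_z$. The segment of $\Lambda^s_x$ between these two has length $O(|dS(a)|)$, and on it both the primitive and $dS$ are $O(|dS(a)|)$.

\begin{lem}\label{lem:max}
If $x$ is an extremum of $f_{y,z}$, then $z\in B(x,y)$. In particular $K\neq0$.
\end{lem}

\begin{proof}
By (Z) we may assume that $(x,y)$ and $(x,z)$ are as close as we like to a fixed $p$. Then \eqref{eq:exp} holds for $a$ in a fixed ball, with error at most $C|dS(a)|^2$, and $dS$ is as small as we like in $C^1$. Let $a_0$ correspond to $x$, and put $a_\pm=a_0\pm10C\,\nabla S(a_0)$. Between $a_-$ and $a_+$ we have $|\nabla S-\nabla S(a_0)|\leq\frac12|\nabla S(a_0)|$. Hence
\[
\pm\bigl(S(a_\pm)-S(a_0)\bigr)\geq5C|dS(a_0)|^2 ,
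\]
whereas the errors at $a_0$ and $a_\pm$ add up to at most $\frac{13}4C|dS(a_0)|^2$. As $x$ is an extremum, $dS(a_0)=0$. So $\Pi(x,y)=\Pi(x,z)$, and the two points lie in one plaque of $K^s$.
\end{proof}

\begin{lem}\label{lem:comp}
If $f_{y,z}$ attains its maximum, the set where it does so is a union of components of $A(z,y)\setminus\{z\}$. It is also a union of components of $A(y,z)\setminus\{y\}$. The same holds for the minimum.
\end{lem}

\begin{proof}
Let $x$ be a maximum. By Lemma \ref{lem:max} there is a path from $y$ to $z$ in $B(x,y)$. Apply Lemma \ref{lem:rect}(1) to this path and to short paths in $A(x,y)$. We find that $A(x,y)$ and $A(x,z)$ coincide near $x$, and that $f_{y,z}$ is constant on them near $x$. This applies at every maximum. Hence the components of $x$ in $A(x,y)\setminus\{z\}$ and in $A(x,z)\setminus\{y\}$ are the same set $A_0$, and $A_0$ consists of maxima.

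The leaf $A(x,z)$ is connected, non-compact and closed in $\bd\setminus\{z\}$. So $A_0$ accumulates at $z$. Since $A(x,y)$ is closed in $\bd\setminus\{y\}$, it contains $z$, that is, $A(x,y)=A(z,y)$. In the same way $A(x,z)=A(y,z)$.
\end{proof}

\begin{prop}\label{prop:circles}
Suppose $d\lambda$ is not a constant multiple of $\omega$. Then $L$ has exactly one real eigenvalue $\rho$. It is non-zero, and $K=\ker(L-\rho)$ has $\dim K^s=\dim K^u=1$. Each leaf of $K$ is the set of pairs of distinct points of a topological circle $C\subset\bd$. If $x,y,z\in C$ are distinct, then $x$ is an extremum of $f_{y,z}$.
\end{prop}

\begin{proof}
Let $(z,y)$ lie over a closed orbit, and let $\gamma\neq1$ fix $z$ and $y$. For any $\eta$ in the span of $\omega$ and $d\lambda$, the difference $f_{y,z}\circ\gamma-f_{y,z}$ is a constant $\ell_\eta$. As $\gamma$ acts cocompactly on $\bd\setminus\{y,z\}$, the function $f_{y,z}$ attains both its maximum and its minimum when $\ell_\eta=0$. By Lemma \ref{lem:blow}, $\ell_\omega$ and $\ell_{d\lambda}$ are therefore non-zero.

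Take $\rho=\ell_{d\lambda}/\ell_\omega\neq0$, so that $\ell_\eta=0$ for $\eta=d\lambda-\rho\omega$. By Lemma \ref{lem:max}, $\rho$ is an eigenvalue. If $f_{y,z}$ were constant, Lemma \ref{lem:comp} would give $K=TP$, which is excluded. So $A(z,y)\setminus\{z\}$ is disconnected. Thus $\dim K^u=1$, one component is the set of maxima, and the other is the set of minima.

There are only finitely many eigenvalues. By transitivity, one value $\rho$ arises in this way from a dense set of closed orbits; fix it. By continuity of cross ratios and of leaves, for \emph{every} $(z,y)$ the function $f_{y,z}$ attains its maximum on one component of $A(z,y)\setminus\{z\}$ and its minimum on the other. Its oscillation is then a continuous invariant function of $(z,y)$, hence constant. So the cross ratio of $\eta$ is bounded.

If $\rho'\neq\rho$ were another real eigenvalue, the cross ratio of $d\lambda-\rho'\omega$ would vanish along a degenerating sequence, by Lemma \ref{lem:rect}(2). That of $\omega$ would be bounded along this sequence, contrary to Lemma \ref{lem:blow}.

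Finally, Lemma \ref{lem:comp} gives, for all $y\neq z$,
\[
A(z,y)\cup\{y\}=\{y,z\}\cup\{\text{extrema of }f_{y,z}\}=A(y,z)\cup\{z\}=:C(y,z).
\]
This is a circle. The first description shows that it is unchanged when $z$ moves on it, and the last that it is unchanged when $y$ does. So it is determined by any two of its points. For distinct $x,y\in C$, Lemma \ref{lem:max} gives $C\setminus\{x\}\subseteq B(x,y)$. Equality holds because both are properly embedded lines in $\bd\setminus\{x\}$.
\end{proof}

We keep the hypothesis of Proposition \ref{prop:circles}. Let $H=\operatorname{im}(L-\rho)=H^u\oplus H^s$. Identifying $H$ with $TP/K$ gives it a flat connection along $K$, for which $\eta$ is a parallel symplectic form. The Lagrangian bundles $H^s$ and $H^u$ are parallel along $K^s$ and $K^u$ respectively. At $p=(x,y)$ choose linear coordinates $(a,b)$ on $H_p^u\oplus H_p^s$ with $\eta((a,0),(0,b))=a\cdot b$, and let $C$ be the circle through $x$ and $y$.

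\begin{lem}\label{lem:pos}
Let $z\in C\setminus\{x,y\}$. Transport $H^u$ from $(x,z)$ to $p$ along $K^s$, and $H^s$ from $(z,y)$ to $p$ along $K^u$. Both give the same subspace $\{b=B_za\}$. The symmetric matrix $B_z$ is definite, with constant sign on each arc of $C\setminus\{x,y\}$.
\end{lem}

\begin{proof}
A leaf of $K$ meeting $W^u(z)$ near $(x,z)$ belongs to a circle through $z$. Follow it along the path from $(x,z)$ through $p$ to $(z,y)$. We arrive at a point $(z',y')$ near $(z,y)$ with $z\in A(z',y')$. By Lemma \ref{lem:plaque} its plaque contains $(z,y')$. So the holonomy of $K$ maps $\Lambda^u_z$ into $\Lambda^s_z$, and the two transported subspaces agree. The first is transverse to $H_p^s$ and the second to $H^u_p$. Hence they are the graph of an invertible symmetric matrix $B_z$.

For $z$ near $y$ the matrix $B_z$ is small. Up to sign and an additive constant, \eqref{eq:exp} then expresses $f_{y,z}$ near $x$ as
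\[
\tfrac12a\cdot B_za+O(|B_za|^2)+o(|a|^2).
\]
Since $x$ is an extremum, testing on eigenvectors shows that all eigenvalues of $B_z$ have the same sign. By continuity and invertibility this persists along each arc.
\end{proof}

\section{Proof of Theorem A}\label{sec:proof}

If $d\lambda=\rho\omega$ for a constant $\rho$, then $\rho\neq0$ by Lemma \ref{lem:blow}, and $\lambda/\rho$ shows that $\Sigma$ has contact type. Suppose from now on that we are in the situation of Proposition \ref{prop:circles}. Then $L$ is invertible, so $\lambda$ is a contact form.

Since $L|H$ has no real eigenvalue, there is a fixed real polynomial in $L|H$ which is a complex structure $J$. It is smooth, invariant and $\eta$-self-adjoint, and it preserves $H^s$ and $H^u$. In particular $n=2+\dim H^u$ is even. The quadratic form $Q(v):=\eta(v^u,v^s)$ on $H$ satisfies
\begin{equation}\label{eq:QJ}
Q(Jv)=-Q(v).
\end{equation}

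Let $p'=(x',y')$ be near $p=(x,y)$ in its plaque, and identify $H_{p'}$ with $H_p$. Write $J,Q$ for the objects at $p$ and $J',Q'$ for those at $p'$. Put $B=B_{y'}$ and $B'=B_{x'}^{-1}$, with $B=0$ if $y'=y$ and $B'=0$ if $x'=x$. Then $H^u_{p'}=\{(a,Ba)\}$ and $H^s_{p'}=\{(B'b,b)\}$. For $v=(a+B'b,Ba+b)$ one computes
\begin{equation}\label{eq:QQ}
(Q-Q')(v)=a\cdot Ba+b\cdot B'b+2Ba\cdot B'b .
\end{equation}
Also, by \eqref{eq:QJ},
\begin{equation}\label{eq:JJ}
(Q-Q')(v)+(Q-Q')(Jv)=Q'(J'v)-Q'(Jv).
\end{equation}
We use $\omega$ to identify $K^s$ with the dual of $K^u$. A continuous invariant section of $(K^u)^{\otimes i}$ vanishes if $i\neq0$, by hyperbolicity, and is constant if $i=0$.

\subsection*{Smoothness of the Anosov splitting}

\begin{lem}\label{lem:Ksmooth}
The line bundles $K^s$ and $K^u$ are smooth.
\end{lem}

\begin{proof}
Choose $x',y'$ on the same arc of $C\setminus\{x,y\}$, with $(x',y)$ and $(x,y')$ at a small distance $\delta$ from $p$. Then $B$ and $B'$ are small and definite of the same sign. Flowing for a time $O(|\log\delta|)$ brings either distance to $1$, where the corresponding map is uniformly invertible by compactness. So the inverses of $B$ and $B'$ have norm at most $\delta^{-\nu}$ for some $\nu$. By \eqref{eq:QQ}, $Q-Q'$ is definite and $|(Q-Q')(v)|\geq c\delta^\nu|v|^2$. By \eqref{eq:JJ}, $|(J-J')v|\geq c'\delta^\nu|v|$.

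Hence the smooth function $p'\mapsto\det(J-J')$ on the plaque vanishes at $p$, but only to finite order. Let $l\geq1$ be the least such order over all $p\in P$. The Taylor terms of order $l$ form a smooth invariant section of $S^lK^*$ which is not identically zero. By the remark on invariant sections it equals $cq^{l/2}$, where $c\neq0$ is constant and $q(w)=\omega(w^u,w^s)$. The map $q\mapsto q^{l/2}$ is an immersion on non-zero quadratic forms, so the continuous form $q$ is smooth. So are its null lines $K^s$ and $K^u$.
\end{proof}

\begin{lem}\label{lem:Hsmooth}
The bundles $H^s$ and $H^u$ are smooth.
\end{lem}

\begin{proof}
Along its own leaves $K^u$ has a smooth invariant connection, dual to the Bott connection on $K/K^u$. Let $J_i^u$, for $i\geq0$, be the $i$-th covariant derivative of $J$ along $K^u$. It is a smooth invariant section of $(K^u)^{\otimes(-i)}\otimes\operatorname{End}H$. For large $i$ the flow contracts this bundle, so $J_i^u=0$. Thus $J$ is polynomial along the leaves of $K^u$. Define $J_i^s$ similarly. Using smooth dual local frames of $K^u$ and $K^s$, we regard the $J_i^u$ and $J_i^s$ as finitely many $\eta$-self-adjoint endomorphisms of $H$. The $J_i^u$ preserve $H^u$, and the $J_i^s$ preserve $H^s$.

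\emph{We claim that an $\eta$-isotropic subspace $W\subset H_p$ preserved by all the $J_i^u$ lies in $H_p^u$.} Take $p'=(x',y)\neq p$ near $p$ on its $K^u$-leaf. Then $W$ is preserved by $J$ and $J'$. The characteristic polynomial of $J-J'$ is a continuous $\Gamma$-invariant function of $(p,p')$, so $J-J'$ is nilpotent by (Z). If $W\not\subseteq H^u_p$, there is therefore $v\in W\setminus H_p^u$ such that $w:=Jv-J'v$ lies in $W\cap H_p^u$. Since $H^u_{p'}=H^u_p$,
\[
Q'(Jv)=Q'(J'v)+\eta(w,J'v)=Q'(J'v).
\]
But by \eqref{eq:QQ}, with $B=0$, the form $Q-Q'$ is definite on $H_p/H^u_p$. This contradicts \eqref{eq:JJ} and proves the claim. The analogous claim holds for the $J_i^s$ and $H^s_p$.

Now view $H_p$ as a module over the free algebra on all the $J_i^u$ and $J_i^s$. If $W$ is a submodule, so is its $\eta$-orthogonal $W^\perp$. By the two claims, $W\cap W^\perp\subseteq H^u_p\cap H^s_p=0$. Thus $H_p$ is semisimple. The trace of any word in the generators is an invariant section of a power of $K^u$, so it does not depend on $p$. Semisimple real modules with the same character are isomorphic, so all the $H_p$ are isomorphic.

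Fix $p_0$. The spaces of module maps $H_{p_0}\to H_p$ have constant dimension, and so form a smooth bundle near $p_0$. Choose a smooth section $u(p)$ with $u(p_0)=\mathrm{Id}$. If $u^*$ is the $\eta$-adjoint, then $u^*u$ commutes with the generators. Replacing $u$ by $u(u^*u)^{-1/2}$, we may assume that $u$ preserves $\eta$. The claims now give $H^u_p=u(p)H^u_{p_0}$ and $H^s_p=u(p)H^s_{p_0}$.
\end{proof}

\subsection*{Identifying the Hamiltonian structure}

We have shown that $E^s$ and $E^u$ are smooth and that $\lambda$ is a contact form. We can therefore use the following result \cite{BFL}.

\begin{thm}[Benoist, Foulon and Labourie]
Suppose the Reeb flow of a contact form on a closed manifold of dimension at least $5$ is Anosov, with $C^\infty$ strong bundles. Then, up to finite covers and a smooth time change, it is smoothly conjugate to the geodesic flow of a closed locally symmetric space of negative curvature.
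\end{thm}

So there are a negatively curved symmetric space $X$, a normal subgroup $\Gamma'\subseteq\Gamma$ of finite index embedded as a cocompact lattice in $G=\operatorname{Isom}_0(X)$, and a $\Gamma'$-equivariant diffeomorphism $h:\wt\Sigma\to SX$ preserving oriented orbits.

We first remove the finite cover. By Mostow rigidity the embedding extends to a homomorphism $\Gamma\to\operatorname{Isom}(X)$, which is injective as $\Gamma$ is torsion free. The map of orbit spaces induced by $h$ is $\Gamma$-equivariant on the oriented axes of elements of $\Gamma'$, and hence everywhere by density. So the finitely many maps $\gamma^{-1}h\gamma$ send a given orbit to the same geodesic, each with positive derivative. Their average in the arc length parameter is a $\Gamma$-equivariant diffeomorphism. We may thus identify $\Sigma$ with $SM_0$, where $M_0=\Gamma\backslash X$, so that $\ker\omega$ is tangent to the geodesic flow.

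Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $\langle\cdot,\cdot\rangle$ be the invariant form on $\mathfrak g$ extending the metric on $\mathfrak p$. Fix a unit vector $v\in\mathfrak p$, with stabilizer $G_v$, and let $\mathfrak m$ be the Lie algebra of $G_v$. Then $SX=G/G_v$.

Consider a closed $2$-form on $\Gamma'\backslash SX$ whose kernel contains the geodesic vector field. Lift it to $\Gamma'\backslash G$, and express it in a frame of eigenvectors of $\operatorname{ad}v$. Each coefficient is bounded, and the flow multiplies it by a real exponential. So it is zero or flow-invariant, and in the latter case it is constant by Moore's ergodicity theorem. Since $H^2(\mathfrak g)=0$, the form is
\[
\omega_Z:=\langle Z,[\cdot,\cdot]\rangle,\qquad Z\in\R v\oplus\mathfrak z(\mathfrak m).
\]
As $\omega$ and $d\lambda$ are independent, the centre $\mathfrak z(\mathfrak m)$ is non-zero. For the four families of rank one spaces, $\mathfrak m$ is $\mathfrak{so}(n-1)$, $\mathfrak u(m-1)$, $\mathfrak{sp}(m-1)\oplus\mathfrak{sp}(1)$ or $\mathfrak{spin}(7)$. Since $n\geq4$, the space $X$ is complex hyperbolic. Normalize its holomorphic curvature to $-1$.

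Let $z\in\mathfrak k$ be the central element inducing the complex structure. Let $\mathfrak s\cong\mathfrak{su}(1,1)$ be generated by $v$ and $[z,v]$. It commutes with $G_v$ and is orthogonal to $\mathfrak m$. We have $z=z_1+T$, where $z_1\in\mathfrak s$ and $T$ spans $\mathfrak z(\mathfrak m)$. Let $\alpha_0$ be the Liouville form and $\pi_0$ the projection of $SX$. Then
\begin{equation}\label{eq:model}
\omega_v=-d\alpha_0,\qquad\omega_z=\pi_0^*\Omega,\qquad\omega_T=\pi_0^*\Omega+d\psi,
\end{equation}
where the invariant $1$-form $\psi=\langle z_1,\cdot\rangle$ vanishes on the geodesic vector field. So $\omega_T$ is not exact on $\Gamma'\backslash SX$, and the differential of any stabilizing form is a multiple of $d\alpha_0$. It follows that
\[
\omega=\omega_{av+bT}\quad\text{with }b\neq0 .
\]
Also $a\neq0$, because the kernel of $\omega_T$ contains $\mathfrak s$. Antiholomorphic isometries reverse the sign of $\omega_T$, so $\Gamma\subset G$ and $M_0$ is a complex hyperbolic manifold.

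The level of speed $s>|b|$ for the field $b\Omega$ on $M_0$ is isomorphic to $(SM_0,\omega_{sv+bz})$. In the subgroup with Lie algebra $\mathfrak s$, the element $sv+bz_1$ is conjugate to both of $\pm\sqrt{s^2-b^2}\,v$. Right translation by the conjugating element is a diffeomorphism of $\Gamma\backslash G/G_v$. Taking $s^2=a^2+b^2$, we see that $(\Sigma,\omega)$ is isomorphic to a K\"ahler level.

Conversely, the same computation identifies every K\"ahler level with some $(SM_0,\omega_{av+bT})$. This structure is Anosov, is stabilized by $\alpha_0$, and is not exact. In particular the two cases of Theorem A are disjoint, so in the contact case every stabilizing form has $d\lambda$ proportional to $\omega$. This completes the proof of Theorem A. \qed

\subsection*{Proof of Corollary B}

We use two known facts about a closed negatively curved manifold. First, if it has the marked length spectrum of a negatively curved locally symmetric space, then the marking is induced by an isometry (\cite{H2}, based on \cite{BCG}). Second, a $1$-form whose integral over every closed geodesic vanishes is exact (see \cite[Theorem A]{DP}).

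One implication of the corollary has just been proved. For the other, put $\eps=(2k)^{-1/2}$. Up to a constant factor, $(\Sigma_k,\omega)$ is isomorphic to $(SM,\omega_\eps)$, where $\omega_\eps=-d\alpha+\eps\pi^*\sigma$. For small $\eps$ this is Anosov, and the closed geodesic $c_\gamma$ in the class of $\gamma\in\Gamma\setminus\{1\}$ continues smoothly to a closed magnetic geodesic $c_{\gamma,\eps}$.

Suppose $\omega_\eps$ is stable along a sequence $\eps\to0$. By Theorem A and \eqref{eq:model}, there are diffeomorphisms $h_\eps:SM\to SM_0$ with
\[
\omega_\eps=h_\eps^*\bigl(-a_\eps\,d\alpha_0+b_\eps(\pi_0^*\Omega+d\psi)\bigr).
\]
By Mostow rigidity we may take $M_0$ fixed, and all the maps $\pi_0h_\eps$ homotopic to $u\pi$ for one homotopy equivalence $u:M\to M_0$. Comparing cohomology classes gives $b_\eps=\kappa\eps$ and $\sigma=\kappa u^*\Omega+d\theta$, for a constant $\kappa$ and a $1$-form $\theta$. The homotopy gives a $1$-form $\chi_\eps$ with $d\chi_\eps=(\pi_0h_\eps)^*\Omega-(u\pi)^*\Omega$. Then
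\[
\alpha-\eps\pi^*\theta+h_\eps^*(-a_\eps\alpha_0+b_\eps\psi)+\kappa\eps\chi_\eps
\]
is closed. Its periods define a homomorphism $\varphi_\eps:\Gamma\to\R$, and
\begin{equation}\label{eq:periods}
\varphi_\eps(\gamma)=\operatorname{length}(c_{\gamma,\eps})-\eps\int_{c_{\gamma,\eps}}\theta\mp a_\eps\ell_0(\gamma)+\kappa\eps\mathcal A_\eps(\gamma).
\end{equation}
Here the sign does not depend on $\gamma$, and $\ell_0$ is the marked length spectrum of $M_0$. The term $\mathcal A_\eps(\gamma)$ is the integral of $\Omega$ over a cylinder joining $u(c_{\gamma,\eps})$ to the corresponding closed geodesic. It does not depend on the cylinder, since $M_0$ is aspherical and its fundamental group contains no $\mathbb Z^2$. So it stays bounded as $\eps\to0$.

Add \eqref{eq:periods} for $\gamma$ and $\gamma^{-1}$, and let $\eps\to0$. We find that the marked length spectrum of $g$ is proportional to $\ell_0$. So $u$ can be chosen to be a homothety. Repeating the construction with this choice, we have for each $\gamma$
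\[
\mathcal A_\eps(\gamma)=O(\eps),\qquad\operatorname{length}(c_{\gamma,\eps})=\operatorname{length}(c_\gamma)+O(\eps^2).
\]
Subtracting \eqref{eq:periods} for $\gamma^{-1}$ from \eqref{eq:periods} for $\gamma$ now gives $\varphi_\eps(\gamma)/\eps\to-\int_{c_\gamma}\theta$. Hence $\gamma\mapsto\int_{c_\gamma}\theta$ is a homomorphism. After subtracting a closed form from $\theta$, all these integrals vanish, so $d\theta=0$. Thus $\sigma=\kappa u^*\Omega$. \qed

\end{document}
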